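\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ov}{\overline}

\title[Unimodal Hecke words and the Pieri rule]{Unimodal Hecke words and the $K$--theoretic Pieri rule for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cancellation-free Pieri rule for the $K$--theory of every symplectic and orthogonal Grassmannian.
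Buch and Ravikumar found such a rule for maximal isotropic subspaces, and Ravikumar asked for one in general.
Our rule also holds on any isotropic partial flag variety, for the special classes of its smallest subspace.
In Type C we extend it to a positive rule in torus-equivariant $K$--theory.

The proof identifies a generating function for Pieri coefficients with a sum over unimodal Hecke words in the Weyl group of one higher rank.
These words are the factors from which $K$--Stanley symmetric functions are built.
The sum has a product formula, so the Pieri coefficients become short sums of binomial coefficients and powers of two.
\end{abstract}

\maketitle

\section{Introduction}

A Pieri rule describes the product of an arbitrary Schubert class with a special one.
For the Grassmannian of $m$--dimensional isotropic subspaces in a symplectic or orthogonal vector space, the special Schubert varieties consist of the subspaces meeting a fixed subspace.
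In cohomology, the rule is due to Hiller and Boe when $m$ is maximal~\cite{HB}, and to Buch, Kresch and Tamvakis for all $m$~\cite{BKT}.
Li and Ravikumar extended it to equivariant cohomology~\cite{LR}.

In $K$--theory, Brion showed that Schubert structure constants alternate in sign~\cite{Brion}, so one expects rules without cancellation.
Lenart gave such a Pieri rule in Type A~\cite{Lenart}, and Buch and Ravikumar gave one for maximal isotropic Grassmannians~\cite{BR}.
The remaining isotropic Grassmannians are less well understood.
Products with divisors are covered by the Chevalley formula of Lenart and Postnikov~\cite{LP}, and there are Pfaffian formulas~\cite{HIMN} and transition equations~\cite{Marberg} for the Schubert classes themselves.
The closest result to ours is by Ravikumar~\cite{Rav}, who computed triple intersection numbers involving a special class.
The Pieri coefficients are alternating sums of these numbers, and he left open the problem of finding a positive formula.
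We solve this problem in Types B, C and D.

\subsection{Unimodal words and the Pieri rule}

Our starting point is the work of Arroyo, Hamaker, Hawkes and Pan~\cite{AHHP} on the $K$--Stanley symmetric functions of Kirillov and Naruse~\cite{KN}.
They study products in the $K$--theory of the Lagrangian Grassmannian by encoding them in a signed permutation of higher rank and counting factorizations of its Hecke words into unimodal pieces.
We show that a single unimodal piece, in rank one higher, records all Pieri coefficients of any isotropic Grassmannian.

Let $W_n$ be the Weyl group of Type B, C or D, fix $1\le m\le n$ and set $k=n-m$.
Write $\OO^v$ for the $K$--theoretic Schubert class of $v\in W_n$.
We call $v$ \defn{$k$--ascending} if $v(k+1)<\dots<v(n)$.
All Schubert classes of the Grassmannian of isotropic $m$--planes have $k$--ascending indices.
So do those of any variety of isotropic flags whose smallest member has dimension $m$.

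The special classes are indexed by \emph{special} elements $\sigma\in W_n$ (see Section~\ref{ss:special}).
For $\sigma$ special of length $p$, set
\[
\nu=\begin{cases}0&\text{in Type B with $p\le k$, and in Type D with $p<k$,}\\ 1&\text{otherwise.}\end{cases}
\]
In Section~\ref{s:words} we insert $\ov{n+1}$ into $v$ to obtain $v^+\in W_{n+1}$.
We write $v\to w$ when $v^+$ arises from $w$ by length-additive left multiplication with a unimodal word.
Definition~\ref{d:stats} reads off non-negative integers $a,b,r$ from this word.

\begin{theorem}\label{t:main}
Let $v\in W_n$ be $k$--ascending and let $\sigma$ be special of length $p$. Then
\[
\OO^v\cdot\OO^\sigma=\sum_w(-1)^{d}\,c^w_{v,\sigma}\,\OO^w,
\]
summed over all $w\in W_n$ with $v\to w$ and $d:=\ell(w)-\ell(v)-p\ge0$, where
\begin{align}
c^w_{v,\sigma}&=\sum_{i=0}^{\min(d,\,b-\nu)}2^{a+b-\nu-i}\binom{b-\nu}{i}\binom{r-1}{d-i}&&\text{if }b\ge\nu,\label{eq:main1}\\
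c^w_{v,\sigma}&=\theta+\sum_{i=0}^{\min(d,\,a-1)}2^{a-1-i}\binom{r-2-i}{d-i}&&\text{if }b<\nu.\label{eq:main2}
\end{align}
Every binomial coefficient here has non-negative entries, apart from $\binom{-1}{0}=1$.
The case $b<\nu$ does not occur in Type C.
The term $\theta$ is zero except in Type D with $p=k$ and $d=a$, where it is $0$ or $1$ according to the parity rule in Definition~\ref{d:theta}.
\end{theorem}

Equivariant structure constants satisfy a finer positivity property, proved by Anderson, Griffeth and Miller~\cite{AGM}.
In Type C our method makes this visible as well.

\begin{theorem}\label{t:equivariant}
In Type C, let $v$ be $k$--ascending, let $\sigma$ be special and let $w\ne v$.
The coefficient of $\OO^w$ in the equivariant product $\OO^v\cdot\OO^\sigma$ vanishes unless $v\to w$.
In that case it is $(-1)^{\ell(w)-\ell(v)-\ell(\sigma)}$ times the total weight of the walks in Definition~\ref{d:walk}.
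Each weight is a polynomial with non-negative coefficients in the elements $e^{-\alpha}-1$, for $\alpha$ a simple root.
\end{theorem}

The remaining coefficient, for $w=v$, is the restriction $\OO^\sigma|_v$ and is given by~\eqref{eq:GW} below.

\subsection*{Paper structure}
Section~\ref{s:background} collects the facts we need about signed permutations and Schubert classes.
In Section~\ref{s:words} we define a sum over unimodal words and factor it.
Section~\ref{s:pieri} relates this sum to geometry and proves Theorem~\ref{t:main}.
Theorem~\ref{t:equivariant} is proved in Section~\ref{s:equivariant}, and Section~\ref{s:final} discusses related ideas and what remains open.

\section{Background}\label{s:background}

Throughout, $n\ge2$ and $\ov{i}=-i$.
We write $[t^d]F$ for the coefficient of $t^d$ in a power series $F$.

\subsection{Signed permutations}\label{ss:signed}

The group $W_n$ is generated by $s_0,\dots,s_{n-1}$.
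For $c\ge1$, the generator $s_c$ exchanges $c$ and $c+1$.
In Types B and C the generator $s_0$ negates $1$, and in Type D it sends $1\mapsto\ov2$ and $2\mapsto\ov1$.
The simple roots are $\alpha_c=\varepsilon_{c+1}-\varepsilon_c$ for $c\geq 1$, and $\alpha_0=\varepsilon_1$, $2\varepsilon_1$ or $\varepsilon_1+\varepsilon_2$ in Types B, C and D.
We set $\varepsilon_{\ov i}=-\varepsilon_i$ and $\varepsilon_0=0$.

The \defn{array} of $w$ is $(x_1,x_2,\dots)$, where $x_i=w^{-1}(i)$.
For $c\ge1$, left multiplication by $s_c$ swaps $x_c$ and $x_{c+1}$, and $c$ is a left descent of $w$ exactly when $x_c>x_{c+1}$.
The letter $0$ is a left descent when $x_1<0$ in Types B and C, and when $x_1+x_2<0$ in Type D.

The \defn{$0$--Hecke algebra} of $W_{n+1}$ has a basis $\{u_w\}$ and generators $u_c=u_{s_c}$, with
\[
u_cu_w=\begin{cases}-u_w&\text{if $c$ is a left descent of $w$,}\\ u_{s_cw}&\text{otherwise.}\end{cases}
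\]
Thus $u_vu_w=\pm u_{v\circ w}$, where $\circ$ is the Demazure product.
Every right descent of $w$ is a right descent of $v\circ w$, and $v\circ w\in W_nw$ whenever $v\in W_n$.

We work with one reduced word in $W_{n+1}$:
\[
U=\begin{cases}(n,\dots,2,1,0,1,2,\dots,n)&\text{in Types B and C,}\\ (n,\dots,2,0,1,2,\dots,n)&\text{in Type D.}\end{cases}
\]
Its subwords are called \defn{unimodal}.
We number the \defn{positions} of $U$ from left to right by $n,n-1,\dots,\ov n$, skipping $0$ in Type D.
Position $i$, and the letter in it, have \defn{level} $|i|$.
Every letter equals its level, except that the letter $0$ has level $1$ in Type D.

Let $\omega$ be the product of $U$, and let $g$ be the product of the letters in positions $i\ge-k$.
Both have $n$ as their only left descent.
The involution $\omega$ negates $n+1$, and in Type D it also negates $1$.
For $v\in W_n$ put $\hat v=\omega v\omega$.
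Then $\hat v=v$ in Types B and C, while in Type D the map $v\mapsto\hat v$ exchanges $s_0$ and $s_1$.

\subsection{Schubert classes}

Let $V$ be a complex symplectic or orthogonal space of dimension $N$, where $N=2n+1$ in Type B and $N=2n$ otherwise.
Choose a basis $e_{\ov n},\dots,e_n$, including $e_0$ only in Type B, in which $e_i$ pairs non-trivially only with $e_{\ov i}$.
The diagonal torus $T$ of $G=\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$ acts on $e_i$ with weight $-\varepsilon_i$.
Let $B$ and $B^-$ be the upper and lower triangular subgroups and let $\Fl=G/B$.
Let $\OO^w$ be the class of the structure sheaf of the closure of $B^-wB/B$.

These classes form a basis of $K_T(\Fl)$ over $\mathbb{Z}[e^{\pm\varepsilon_1},\dots,e^{\pm\varepsilon_n}]$, and a class is determined by its restrictions to the fixed points $f\in W_n$.
To \defn{specialize} means to set $e^{\varepsilon_1}=\dots=e^{\varepsilon_n}=1$, which recovers $K(\Fl)$.
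Along a projection of partial flag varieties, a Schubert class pulls back to the class of its preimage and pushes forward to the class of its image~\cite[\S3.3]{BK}.
We may therefore compute all products on $\Fl$.

For a reduced expression $f=s_{c_1}\cdots s_{c_l}$, put $\gamma_i=s_{c_1}\cdots s_{c_{i-1}}(\alpha_{c_i})$.
The restriction formula of Graham and Willems (see~\cite{Willems,GK}) states that
\begin{equation}\label{eq:GW}
\xi_f:=\prod_{i=1}^{l}\bigl(1+(1-e^{-\gamma_i})u_{c_i}\bigr)=\sum_w\OO^w|_f\;u_w.
\end{equation}
In particular, $\xi_f$ does not depend on the reduced expression.
Letting the Weyl group act on coefficients, we get
\begin{equation}\label{eq:cocycle}
\xi_{ff'}=\xi_f\cdot f(\xi_{f'})\qquad\text{whenever }\ell(ff')=\ell(f)+\ell(f').
\end{equation}

\subsection{Special classes}\label{ss:special}

We call $\sigma\notin\{1,g\}$ \defn{special} if it is the product of a final segment of a reduced word for $g$.
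There is one special element of each length $1\le p<\ell(g)$, with one exception.
In Type D with $p=k$ there are two \defn{middle} elements, $s_1s_2\cdots s_k$ and $s_0s_2\cdots s_k$.

Let $\Sigma$ be the tautological isotropic bundle of rank $m$ on $\Fl$.
Its fiber at the identity is spanned by the $e_i$ with $i<-k$.
Let $Y\subseteq\PP(V)$ be the variety of isotropic lines, and let $q:\PP(\Sigma)\to\Fl$ and $\pi:\PP(\Sigma)\to Y$ be the projections.
For $\sigma$ special of length $p$, the element $\sigma s_{k+1}\cdots s_{n-1}$ indexes a Schubert variety $Y_\sigma\subseteq Y$ of codimension $m-1+p$.
Pulling back to the variety of pairs (line, $m$--plane) and pushing forward to the Grassmannian gives
\begin{equation}\label{eq:special}
\OO^\sigma=q_*\pi^*[\OO_{Y_\sigma}].
\end{equation}
So $\OO^\sigma$ is the class of the locus where $\PP(\Sigma)$ meets $Y_\sigma$.
These are the special classes of~\cite{BKT,Rav}.

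\begin{lemma}\label{l:quadric}
Let $h=1-[\OO(-1)]$. In $K(Y)\otimes\mathbb{Q}$ we have
\[
[\OO_{Y_\sigma}]=\begin{cases}h^{m-1+p}&\text{in Type C,}\\ h^{m-1+p}(2-h)^{-\nu}&\text{in Types B and D,}\end{cases}
\]
where for middle elements the left side is replaced by the average of the two classes.
\end{lemma}

\begin{proof}
In Type C, and whenever $\nu=0$, the variety $Y_\sigma$ is cut out of $Y$ by $m-1+p$ hyperplanes.
Otherwise it is a linear space contained in the quadric $Y$.
Multiplication by $h$ cuts a linear space by a hyperplane, so it suffices to treat maximal isotropic subspaces $E$.

In Type B, the section $Y\cap\PP(E^\perp)$ is the hyperplane $\PP(E)$ doubled, so $h^n=(2-h)[\OO_{\PP(E)}]$.
In Type D, choose $E'$ in the other family with $\dim E\cap E'=n-1$.
Then $Y\cap\PP(E+E')=\PP(E)\cup\PP(E')$.
Since $[\OO_{\PP(E\cap E')}]=h[\OO_{\PP(E)}]=h[\OO_{\PP(E')}]$, we get
$h^{n-1}=\tfrac12(2-h)([\OO_{\PP(E)}]+[\OO_{\PP(E')}])$.
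\end{proof}

\section{Unimodal Hecke words}\label{s:words}

From now on $v\in W_n$ is $k$--ascending.
Define $v^+=\hat vg$, so that $\ell(v^+)=\ell(v)+\ell(g)$.
In one-line notation,
\[
v^+=v(1)\cdots v(k)\;\ov{n+1}\;v(k+1)\cdots v(n),
\]
with the sign of the entry $\pm1$ reversed in Type D.
None of $k+1,\dots,n$ is a right descent of $v^+$.

Let $z$ be a variable.
Give position $i$ the weight $z_i=ze^{\varepsilon_i}$, except that $z_0=z^2$ in Type C.
Writing $U_i$ for the letter in position $i$, set
\[
R=\prod_i\bigl(1+(1-z_i)u_{U_i}\bigr),
\]
with the factors in the order of $U$.
For $w\in W_n$, let $Z_v^w$ be the coefficient of $u_{v^+}$ in $Ru_w$.
This is a weighted count of the unimodal words whose Demazure product with $w$ is $v^+$.
In Type C, $R$ specializes to one factor of the product defining $K$--Stanley symmetric functions in~\cite[\S3.1]{AHHP}, taken in rank $n+1$ with $\beta=-1$ and variable $1-z$.

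\subsection{Placements}

\begin{definition}
Let $w\in W_n$ and $\zeta=v^+w^{-1}$.
A \defn{placement} is a set $J$ of positions whose letters form a reduced word for $\zeta$.
We write $v\to w$ if a placement exists and $\ell(\zeta)+\ell(w)=\ell(v^+)$.

Given a placement $J$, start with $w$ and read $U$ from right to left, multiplying on the left by the letters in $J$.
A position outside $J$ is \defn{optional} if its letter is a left descent of the current permutation when the position is read.
\end{definition}

The factor of $R$ in position $i$ sends $u_f$ to $z_iu_f$ if $c=U_i$ is a left descent of $f$, and to $u_f+(1-z_i)u_{s_cf}$ otherwise.
Hence $Z_v^w=0$ unless $v\to w$, in which case
\begin{equation}\label{eq:placements}
Z_v^w=\sum_{J}\ \prod_{i\in J}(1-z_i)\prod_{i\text{ optional for }J}z_i.
\end{equation}

Assume $v\to w$ for the rest of this section.
A letter or level is \defn{used} if it occurs in a reduced word for $\zeta$.
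Level $n$ is always used, since $v^+\notin W_n$.
A used letter $j$ is \defn{free} if it occurs twice in $U$ and level $j-1$ is not used.

\begin{lemma}\label{l:free}
Every placement contains exactly one copy of each free letter.
These copies can be chosen independently, and all placements agree elsewhere.
\end{lemma}

\begin{proof}
A free letter $j$ commutes with every used letter lying between its two copies.
So a placement cannot contain both copies, and either one will do.

For a placement $J$, let $\zeta_c$ be the product of its letters of level at most $c$.
We show by downward induction that $\zeta_c$ is independent of $J$, starting from $\zeta_n=\zeta$.
Suppose $c$ occurs twice in $U$.
If $c$ is unused then $\zeta_{c-1}=\zeta_c$, and if $c$ is free then $\zeta_{c-1}=s_c\zeta_c$.
Otherwise level $c-1$ is used, so $\zeta_{c-1}$ moves $c$ and fixes $c+1$.
Then $J$ contains only the left copy of $c$ if $\zeta_c(c+1)=c$, only the right copy if $\zeta_c(c)=c+1$, and both copies if neither equation holds.
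This determines $\zeta_{c-1}$.
Finally, a letter occurring once in $U$ lies in $J$ exactly when it is used.
\end{proof}

\subsection{The product formula}

Let $(x_i)$ and $(y_i)$ be the arrays of $w$ and $v^+$.
For $j$ free, assign to each position $i$ of level $j-1$ a \defn{threshold} $\tau_i$:
\begin{itemize}
\item if the letter $c=j-1$ occurs twice in $U$, then $\tau_{\ov c}=x_c$ and $\tau_c=y_c$;
\item in Types B and C with $j=1$, we set $\tau_0=0$;
\item in Type D with $j=2$, we set $\tau_{\ov1}=x_1$ and $\tau_1=-x_1$.
\end{itemize}
Let $\Theta_j$ be the set of positions $i$ of level $j-1$ with $x_j<\tau_i<y_j$, and let $z_{\Theta_j}=\prod_{i\in\Theta_j}z_i$.

\begin{definition}\label{d:stats}
A free letter $j$ is \defn{odd} if $z_{\Theta_j}$ has degree $1$ in $z$, and \defn{even} if it has degree $0$ or $2$.
In Type C, the letter $0$ also counts as even if it is used.
Let $a$ and $b$ be the numbers of odd and even letters.
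Let $r$ be the least number of optional positions of any placement, counting position $0$ twice in Type C.
\end{definition}

\begin{definition}\label{d:theta}
In Type D, let $M$ be the union of all the sets $\Theta_j$ with the placement that takes the left copy of every free letter.
Let $\eta$ be the number of negative positions in $M$.
In the exceptional case of Theorem~\ref{t:main}, we set $\theta=1$ if $\sigma=s_1s_2\cdots s_k$ and $\eta$ is even, or if $\sigma=s_0s_2\cdots s_k$ and $\eta$ is odd.
Otherwise $\theta=0$.
\end{definition}

\begin{example}\label{ex:placement}
In Type C with $n=3$ and $k=1$, take $v=2\ov13$ and $w=2\ov31$.
Then $v^+=2\ov4\,\ov13$, $x=(3,1,\ov2,4)$, $y=(\ov3,1,4,\ov2)$ and $\zeta=s_3s_0$.
The placement $\{3,0\}$ has optional positions $2,\ov1,\ov2$, and the placement $\{0,\ov3\}$ has optional positions $3,\ov1$.
The only free letter is $3$, with $\Theta_3=\{2,\ov2\}$.
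So $(a,b,r)=(0,2,2)$.
\end{example}

\begin{proposition}\label{p:product}
For $j$ free, let $\mu_j$ be the product of the $z_i$ over positions of level $j-1$ with $\tau_i>y_j$, and set
\[
\varphi_j=\mu_j\bigl((1-z_j)z_{\Theta_j}+z_j(1-z_{\ov j})\bigr).
\]
Then $Z_v^w=Z^\circ\prod_{j\text{ free}}\varphi_j$.
Here $Z^\circ$ is the product of a monomial in the $z_i$ with the factors $1-z_i$ for the positions common to all placements.
\end{proposition}

\begin{proof}
Fix a free letter $j$ and follow the array as $U$ is read.
Entry $j$ changes exactly once, from $x_j$ to $y_j$, when $j$ is applied.
The length goes up at that moment, so $x_j<y_j$.
Switching between the copies of $j$ affects only entries $j$ and $j+1$, and only while the positions between the copies are being read.
So it can change optional status only in levels $j$ and $j-1$.

If the right copy of $j$ is chosen, then the left copy is optional.
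If the left copy is chosen, then the right copy is not optional.

A position $i$ of level $j-1$ is optional exactly when $\tau_i$ exceeds the current entry $j$.
Indeed, if $c=j-1$ occurs twice, then entry $c$ has not yet changed when position $\ov c$ is read, and it has its final value when position $c$ is read.
The other two cases are the descent conditions of Section~\ref{ss:signed}.
The current entry $j$ is $x_j$ if the left copy of $j$ is chosen and $y_j$ if the right copy is chosen.
It never equals $\tau_i$, since entries of an array are non-zero and have distinct absolute values.

Thus levels $j$ and $j-1$ contribute $(1-z_j)\mu_jz_{\Theta_j}$ to~\eqref{eq:placements} for the left copy, and $z_j(1-z_{\ov j})\mu_j$ for the right copy.
These pairs of levels are disjoint for different free letters, so the sum factors by Lemma~\ref{l:free}.
\end{proof}

\begin{corollary}\label{c:product}
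The polynomial $Z_v^w$ specializes to $(1-z)^{\ell(\zeta)}\,2^a(1+z)^bz^r$. Moreover:
\begin{enumerate}[(a)]
\item $r\ge a$;
\item in Type C, the smallest used letter is even, so $b\ge1$;
\item in Types B and D, if $b=0$ then the unused levels are exactly the levels $j-1$ with $j$ free, and $\ell(w)-\ell(v)\le k+a$.
\end{enumerate}
\end{corollary}

\begin{proof}
The factor $\varphi_j$ specializes to $(1-z)(z^e+z)$ times a power of $z$, where $e$ is the degree of $z_{\Theta_j}$.
So an odd letter contributes $2z$, and an even letter contributes $1+z$ times a power of $z$.
In Type C we also have $1-z_0=(1-z)(1+z)$.
By~\eqref{eq:placements}, the order of vanishing at $z=0$ is $r$.
This proves the formula and (a).

Suppose $j$ is free and there is a level $j-2$, also unused.
Then $x_{j-1}=y_{j-1}$, so the two thresholds agree and $j$ is even.
In Type C the letter $0$ is even if used, and the letter $1$ is even if free because $z_0=z^2$.
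This proves (b).

If $b=0$, the same observation shows that no two consecutive levels are unused, since level $n$ is used.
So each unused level is followed by a free letter, and there are $a$ unused levels.
In Types B and D there are $N-n$ levels and $\ell(g)=N-m$.
Hence
\[
N-n-a\le\ell(\zeta)=N-m-\ell(w)+\ell(v),
\]
which gives (c).
\end{proof}

\section{The Pieri rule}\label{s:pieri}

\subsection{A generating identity}

Define
\[
\kappa(z)=\sum_i(-z)^i\bigl[\textstyle\bigwedge^i(V/\Sigma)^*\bigr]\in K_T(\Fl)[z].
\]
Let $\delta=1-z^2$ in Type C and $\delta=1$ otherwise.

\begin{theorem}\label{t:generating}
For $v$ $k$--ascending, we have $\delta\,\kappa(z)\cdot\OO^v=\sum_{w\in W_n}Z_v^w\,\OO^w$.
\end{theorem}

\begin{proof}
Put $z=e^{-\varepsilon_{n+1}}$.
In Type D, let $\iota$ be the automorphism of coefficients that negates $\varepsilon_1$.
In the other types, let $\iota$ be the identity.
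Then $\omega$ and $\iota$ agree on $\varepsilon_1,\dots,\varepsilon_n$.
The roots attached to $U$ in~\eqref{eq:GW} are $\varepsilon_{n+1}-\iota(\varepsilon_i)$ in position $i$, except for $2\varepsilon_{n+1}$ in position $0$ in Type C.
Therefore $R=\iota(\xi_\omega)$.

Fix $f\in W_n$.
Both sides of $\omega f=\hat f\omega$ are length-additive, so~\eqref{eq:cocycle} gives $\xi_\omega\cdot\iota(\xi_f)=\xi_{\hat f}\cdot\hat f(\xi_\omega)$.
The element $\xi_{\hat f}$ is obtained from $\xi_f$ by applying $\iota$ to the coefficients and replacing each $u_{v'}$ with $u_{\hat v'}$.
Applying $\iota$ to the identity therefore yields
\begin{equation}\label{eq:commute}
R\cdot\sum_{w\in W_n}\OO^w|_f\,u_w=\Bigl(\sum_{v'\in W_n}\OO^{v'}|_f\,u_{\hat v'}\Bigr)\cdot f(R).
\end{equation}

We compare coefficients of $u_{v^+}$.
On the left we obtain $\sum_wZ_v^w\,\OO^w|_f$.
A term on the right comes from some $v'$ and a subword of $U$ whose Demazure product $g'$ satisfies $\hat v'\circ g'=v^+$.
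The last letter of the subword is a right descent of $v^+$, so it is at most $k$.
Hence the subword avoids the last $m$ positions of $U$.
On the other hand, $g'\in W_nv^+=W_ng$, and $g$ is the shortest element of this coset.
So the subword consists of all positions $i\ge-k$.
It follows that $g'=g$ and $v'=v$, and the coefficient on the right is
\[
\OO^v|_f\cdot f\Bigl(\prod_{i\ge-k}(1-z_i)\Bigr).
\]

At the fixed point $f$, the bundle $(V/\Sigma)^*$ has weights $f(\varepsilon_i)$, where $i\ge-k$ runs over the indices of the basis of $V$.
So this coefficient equals $\OO^v|_f\cdot\delta\,\kappa(z)|_f$, with $\delta$ accounting for position $0$ in Type C.
The two sides of the theorem thus agree at every fixed point.
\end{proof}

\begin{corollary}\label{c:r}
If $v\to w$ and $w\ne v$, then $r\ge1$.
\end{corollary}

\begin{proof}
Setting $z=0$ in Theorem~\ref{t:generating} gives $Z_v^w|_{z=0}=0$. Now apply Corollary~\ref{c:product}.
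\end{proof}

\subsection{Extracting coefficients}

The subvariety $\PP(\Sigma)\subseteq\Fl\times\PP(V)$ is the zero scheme of the map $\OO(-1)\to V/\Sigma$, and it has the expected codimension.
By the Koszul resolution, its class is $\kappa(z)$ with $z=[\OO(-1)]$.
For any class $\psi$ on $\PP(V)$, the projection formula and Theorem~\ref{t:generating} give
\begin{equation}\label{eq:extract}
\OO^v\cdot q_*\pi^*(\psi|_Y)=\sum_w\chi_{\PP(V)}\bigl(\psi\cdot Z_v^w/\delta\bigr)\,\OO^w.
\end{equation}
This holds equivariantly, and $Z_v^w/\delta$ is a polynomial in $z$.

\begin{proposition}\label{p:series}
Let $\sigma$ be special of length $p$ and let $d=\ell(w)-\ell(v)-p$.
The coefficient of $\OO^w$ in $\OO^v\cdot\OO^\sigma\in K(\Fl)$ is zero unless $v\to w$ and $d\ge0$, in which case it is
\[
(-1)^d\,[t^d]\;2^a(2+t)^{b-\nu}(1+t)^{r-1}.
\]
For middle elements, this holds with $\OO^\sigma$ replaced by the average of the two middle classes.
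\end{proposition}

\begin{proof}
Take $\psi$ to be the expression in Lemma~\ref{l:quadric}, and use~\eqref{eq:special} and~\eqref{eq:extract}.
We have $\ell(g)=N-m$ in Types B and D.
In Type C we have $\ell(g)=N-m+1$ and $\delta=h(2-h)$.
So for $v\to w$, Corollary~\ref{c:product} gives in every type
\[
\psi\cdot Z_v^w/\delta=h^{N-1-d}\,F(h),\qquad F(h)=2^a(2-h)^{b-\nu}(1-h)^r.
\]
Now $\chi_{\PP(V)}(h^i)$ is $1$ for $0\le i\le N-1$ and $0$ for larger $i$.
The Euler characteristic is therefore the sum of the coefficients of $h^0,\dots,h^d$ in $F$, which is $[h^d]\,F(h)/(1-h)$.
Substitute $h=-t$.
\end{proof}

\subsection{The middle classes in Type D}

To separate the two middle classes we evaluate Theorem~\ref{t:generating} at $z=1$ before specializing.

\begin{proposition}\label{p:difference}
In Type D with $k\ge1$, we have
\[
\OO^v\cdot\bigl(\OO^{s_1s_2\cdots s_k}-\OO^{s_0s_2\cdots s_k}\bigr)=\sum_w(-1)^{a+\eta}\,\OO^w
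\]
in $K(\Fl)$, summed over all $w$ with $v\to w$, $b=0$ and $\ell(w)-\ell(v)=k+a$.
\end{proposition}

\begin{proof}
At $z=1$ we have $z_{\ov i}=z_i^{-1}$, so $\varphi_j=-\mu_j(1-z_j)(1-z_{\Theta_j})$.
This vanishes if $j$ is even.
If $b=0$, Proposition~\ref{p:product} shows that $Z_v^w|_{z=1}$ is a monomial times $(-1)^a\prod_{i\in M}(1-z_i)$.
By Corollary~\ref{c:product}(c), the set $M$ meets each of the $n$ levels.
Since $1-z_{\ov i}=-z_{\ov i}(1-z_i)$, every $Z_v^w|_{z=1}$ is divisible by $D=\prod_{i=1}^n(1-e^{\varepsilon_i})$.

The quotient specializes to $(-1)^{a+\eta}$ if $b=0$ and $|M|=n$, and to zero otherwise.
For $b=0$ we have $|M|=\ell(\zeta)+a$, so $|M|=n$ means $\ell(w)-\ell(v)=k+a$.
Taking $v=1$ in Theorem~\ref{t:generating} shows that $\kappa(1)/D$ lies in $K_T(\Fl)$.
Its specialization $\Delta$ satisfies $\OO^v\cdot\Delta=\sum_w(-1)^{a+\eta}\OO^w$, with $w$ as in the statement.

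It remains to compute $\Delta$, for which we again take $v=1$.
Then $\zeta w=g$ is length-additive, and the reduced words of $g$ differ only in the order of the letters $0$ and $1$.
If $\zeta$ does not use level $1$, then $\zeta=s_n\cdots s_j$ with $j\ge2$.
For $j\ge3$, the letter $j$ is even because $x_{j-1}=y_{j-1}$.
For $j=2$ it is even because $x_1=-1$, $x_2=-(k+1)$ and $y_2\ge2$.
So these terms do not contribute.

If $\zeta$ uses level $1$, there are no free letters, and we need $\ell(w)=k$.
Either $\zeta=s_n\cdots s_2s_0$ with $w=s_1s_2\cdots s_k$ and $\eta=0$, or $\zeta=s_n\cdots s_2s_1$ with $w=s_0s_2\cdots s_k$ and $\eta=1$.
Hence $\Delta$ is the stated difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $v\to w$ and $d\ge0$.
Then $w\neq v$, so $r\ge1$ by Corollary~\ref{c:r}.
If $b\ge\nu$, expanding Proposition~\ref{p:series} gives~\eqref{eq:main1}.
This includes the middle elements: there $b\ge\nu=1$, so the two classes have the same coefficient by Proposition~\ref{p:difference}.

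Now suppose $b=0$ and $\nu=1$.
By Corollary~\ref{c:product} the type is B or D, and $d\le a+k-p$.
Hence $d\le a-1$, unless $\sigma$ is a middle element and $d=a$.
From $2+t=2(1+t)-t$ we obtain
\begin{equation}\label{eq:expand}
[t^d]\;\frac{2^a(1+t)^{r-1}}{2+t}=\sum_{i=0}^{d}2^{a-1-i}\binom{r-2-i}{d-i}.
\end{equation}

If $d\le a-1$, this is~\eqref{eq:main2} with $\theta=0$, and Proposition~\ref{p:difference} again shows that the middle classes agree.
Since $r\ge a$, the top entry $r-2-i$ is at least $-1$, with equality only when $i=d$.

If $\sigma$ is a middle element and $d=a$, the last term of~\eqref{eq:expand} is $\frac12$.
By Proposition~\ref{p:difference}, we must add $\frac12(-1)^\eta$ for $\sigma=s_1s_2\cdots s_k$ and subtract it for $\sigma=s_0s_2\cdots s_k$.
Together these make $\theta$, which proves~\eqref{eq:main2}.

Finally, we check the top entries in this last case.
If $r=a$, then $a\ge1$ and~\eqref{eq:expand} equals $\binom{-1}{1}+\frac12=-\frac12$.
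But it is the average of two numbers $c^w_{v,\sigma}$, and Brion's theorem~\cite{Brion} says that $(-1)^{\ell(w)-\ell(v)-\ell(\sigma)}$ times the coefficient of $\OO^w$ in $\OO^v\cdot\OO^\sigma$ is non-negative.
So $r\ge a+1$, and $r-2-i\ge0$ for all $i\le a-1$.
\end{proof}

\begin{example}
For the symplectic Grassmannian of $2$--planes in $\mathbb{C}^6$, take $v=\sigma=s_0s_1=2\ov13$.
Five elements $w$ contribute:
\[
\begin{array}{c|ccccc}
w&3\ov21&1\ov32&3\ov2\,\ov1&2\ov31&2\ov3\,\ov1\\ \hline
(a,b,r)&(0,2,1)&(0,2,1)&(0,1,2)&(0,2,2)&(0,1,3)\\
d&0&0&1&1&2
\end{array}
\]
The fourth is Example~\ref{ex:placement}. By~\eqref{eq:main1},
\[
\OO^{2\ov13}\cdot\OO^{2\ov13}=2\,\OO^{3\ov21}+2\,\OO^{1\ov32}-\OO^{3\ov2\,\ov1}-3\,\OO^{2\ov31}+\OO^{2\ov3\,\ov1}.
\]
\end{example}

\begin{example}
In Type D with $n=3$ and $k=1$, take $v=\ov3\,\ov12$ and $w=\ov2\,\ov31$.
Then $x=(3,\ov1,\ov2,4)$, $y=(3,4,\ov1,\ov2)$ and $\zeta=s_2s_3$.
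We find $\Theta_2=\{\ov1\}$, $(a,b,r)=(1,0,2)$ and $M=\{2,\ov1,\ov3\}$, so $\eta=2$.
By~\eqref{eq:main2}, the class $\OO^w$ has coefficient $-1$ in $\OO^v\cdot\OO^{s_1}$ and coefficient $0$ in $\OO^v\cdot\OO^{s_0}$.
\end{example}

\section{Equivariant coefficients in Type C}\label{s:equivariant}

In this section the type is C, $v\to w$ and $w\ne v$.
Let $I=\{\ov n<\dots<\ov1<1<\dots<n\}$, and write $c^-$ for the predecessor of $c$ in $I$.

We first divide $Z_v^w$ by $\delta$.
Let $j$ be the smallest used letter.
If $j=0$, then $\delta=1-z_0$ is a factor of $Z^\circ$, and we put $K_0=\varnothing$.
If $j\ge1$, then $j$ is free and even.
So $\varphi_j=\delta\mu_j$ if $\Theta_j=\varnothing$, and $\varphi_j=\delta z_j$ otherwise.
Each level below $j$ is either entirely optional, contributing $z^2$, or has no optional position.
Let $e$ be the number of optional levels below $j$ when the right copy of $j$ is chosen.
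Then $e\le j$, and $e<j$ if $\Theta_j\ne\varnothing$.
Let $K_0$ consist of all $i$ with $0<|i|\le e$, together with $j$ if $\Theta_j\ne\varnothing$.
In every case, the levels up to $j$ contribute $\delta\prod_{i\in K_0}z_i$.

For each choice of copies of the free letters other than $j$, let $J'$ be the set of chosen positions of level above $j$.
Let $K$ be the union of $K_0$ with the optional positions of level above $j$.
Then $J'$ and $K$ are disjoint subsets of $I$, we have $|J'|=\ell(\zeta)-1$, and
\begin{equation}\label{eq:terms}
Z_v^w/\delta=\sum_{(J',K)}\ \prod_{i\in J'}(1-z_i)\prod_{i\in K}z_i.
\end{equation}
Every $K$ is non-empty, because $Z_v^w$ vanishes at $z=0$.

\begin{definition}\label{d:walk}
Let $\sigma$ be special of length $p$ and put $\rho(i,c)=e^{\varepsilon_i-\varepsilon_c}$.
A \defn{walk} consists of a pair $(J',K)$ from~\eqref{eq:terms} and a sequence of moves of a marker on $I$, starting at $n$.
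The elements $i\in J'\cup K$ are read in decreasing order.
At each one, the marker either rests at its current place $c$ or steps to $c^-$.
It must rest at $i_*=\max K$, and it must take $n+k-p$ steps in total.
The \defn{weight} of the walk is the product of the factors
\[
\begin{array}{ll}
\rho(i,c)-1&\text{for a rest with $i\in J'$,}\\
\rho(i,c)&\text{for a rest with $i\in K$, or a step with $i>i_*$,}\\
\rho(i,c^-)&\text{for a step with $i<i_*$.}
\end{array}
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:equivariant}]
In $K_T(\PP(V))$, the hyperplane where the $i$th coordinate vanishes has class $1-z_i$.
So $L_c=\prod_{i\in I,\,i>c}(1-z_i)$ is the class of $\PP\langle e_i:i\le c\rangle$.
Put $H_c=z_cL_c=L_c-L_{c^-}$, where $L_{c^-}=0$ for $c=\ov n$.
We have $Y_\sigma=\PP\langle e_i:i\ge c_\sigma\rangle$, where $c_\sigma$ lies $n+k-p$ steps below $n$.
The Euler characteristic of $L_c\cdot[\OO_{Y_\sigma}]$ is $1$ if $c\ge c_\sigma$ and $0$ otherwise.
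By~\eqref{eq:special} and~\eqref{eq:extract}, the desired coefficient is therefore the coefficient of $H_{c_\sigma}$ in $Z_v^w/\delta$.

Write each term of~\eqref{eq:terms} as $(-1)^{|J'|}\prod_{i\in J'}(z_i-1)\prod_{i\in K}z_i$.
Apply its factors to $L_n=1$ in decreasing order of $i$, using
\begin{align*}
(z_i-1)L_c&=(\rho(i,c)-1)L_c-\rho(i,c)L_{c^-}&&\text{for }i>i_*,\\
z_iL_c&=\rho(i,c)H_c&&\text{for }i=i_*,\\
z_iH_c&=\rho(i,c)H_c-\rho(i,c^-)H_{c^-}&&\text{for }i<i_*.
\end{align*}
All three relations follow from $z_i=\rho(i,c)z_c$.
The terms ending in $H_{c_\sigma}$ are exactly the walks.
Each has sign $(-1)^{|J'|+n+k-p}$, which equals $(-1)^{\ell(w)-\ell(v)-p}$ since $|J'|=n+k-\ell(w)+\ell(v)$.

The marker drops by at most one place at each move, while $i$ drops by at least one.
So $c\ge i$ whenever $i$ is read, and $c>i$ once the marker has rested at $i_*$.
Hence every $\rho(i,c')$ in a weight has $i\le c'$, so $\varepsilon_{c'}-\varepsilon_i$ is zero or a positive root.
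Thus $\rho(i,c')$ is a product of elements $e^{-\alpha}$ with $\alpha$ simple.
Both it and $\rho(i,c')-1$ are then polynomials in the $e^{-\alpha}-1$ with non-negative coefficients.
\end{proof}

\section{Concluding Remarks}\label{s:final}

\subsection{}
Theorem~\ref{t:generating} converts a product into a branching problem for one variable.
This principle has precedents in cohomology, in the work of Bergeron and Sottile on Schubert polynomials~\cite{BS98} and in the mirror identities of Tamvakis for theta polynomials~\cite{Tam}.
Equation~\eqref{eq:commute} is an instance of the Yang--Baxter relations of Fomin and Kirillov~\cite{FK}.
For Type A Grassmannians, Gorbounov and Korff used such relations to realize multiplication by special classes as a transfer matrix~\cite{GorKor}.
The use of triple intersections on projective space or a quadric to compute Pieri coefficients goes back to~\cite{BKT,BR,Rav}.

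\subsection{}
Taking $d=0$ in Theorem~\ref{t:main} gives the Pieri rule in cohomology.
The relation $v\to w$ does not involve $\sigma$, so $K$--theory introduces no new pairs.
Precisely, if $\OO^w$ occurs in some product $\OO^v\cdot\OO^\sigma$, then its cohomology class occurs in the product with a special class of degree $\ell(w)-\ell(v)$.

\subsection{}
Theorem~\ref{t:generating} and Proposition~\ref{p:product} are equivariant in all three types.
We have turned them into a manifestly positive equivariant rule only in Type C.
In Types B and D one would need an equivariant replacement for the expansion~\eqref{eq:expand}.

\subsection{}
The assumption that $v$ is $k$--ascending is what reduces the right side of~\eqref{eq:commute} to a single term.
Our results therefore do not cover the product of a special class with an arbitrary Schubert class on the complete flag variety.
Rules of that kind are known in Type A $K$--theory~\cite{LS}, and in cohomology for the special classes of maximal isotropic Grassmannians~\cite{BS02}.
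It would be interesting to find a version of $R$ that handles all $v$.

\end{document}
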